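\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{Thm}{Theorem}
\newtheorem{Lm}{Lemma}
\newtheorem{Rm}{Remark}
\newcommand{\PP}{{\sf P}}
\newcommand{\EE}{{\sf E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\AAA}{\mathcal{A}}

\begin{document}

\begin{center}
\large{\bf Maximum of Catalytic Branching Random Walk\\
with Arbitrary Jumps}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip1cm

\begin{abstract}
We consider a supercritical continuous-time catalytic branching random walk on $\ZZ^d$ with finitely many catalysts. We assume only that the walk is irreducible and that the offspring numbers have finite means. We prove that, in every region where the number of particles is of order one, their configuration is asymptotically a Cox process in total variation. For $d=1$ this gives the asymptotic law of the rightmost position $M_t$ for every jump distribution, without the $L\log L$ condition. The law takes a simple explicit form for all subexponential jumps. We also show that, given local survival, $M_t/L_t$ has a non-degenerate limit for some deterministic $L_t$ if and only if the right tail of the jump is regularly varying with a negative index. Thus, of the three hypotheses in Bulinskaya's theorem on regularly varying tails, two can be removed and the third is necessary. For such tails the finiteness of the offspring means is necessary as well.

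\vskip0,5cm {\it Keywords and phrases}: catalytic branching random walk, spread of population, Cox process, Seneta--Heyde norming, regular variation, subexponential tails.

\vskip0,5cm 2010 {\it AMS classification}: 60J80, 60F05, 60G70.
\end{abstract}

\section{Introduction}

In a catalytic branching random walk (CBRW) particles move on the lattice $\ZZ^d$ and reproduce only at finitely many sites, the catalysts. In the supercritical regime the population grows exponentially with positive probability \cite{B_class}, \cite{B_Dokl}, and one asks how far it has spread by time $t$. For $d=1$ this is a question about the position $M_t$ of the rightmost particle. For space-homogeneous branching with regularly varying jumps, the corresponding question was studied in \cite{Durrett}, \cite{BHR} and \cite{RSZ}.

For CBRW, different classes of jump distributions have been treated separately. For light tails, Carmona and Hu \cite{CH} found the linear speed of $M_t$ and, with one catalyst, its fluctuations. Bulinskaya extended both results to $\ZZ^d$ and several catalysts in \cite{B_spread} and \cite{B_fluct}, the latter under the $L\log L$ condition on the offspring numbers. For semi-exponential tails she found the almost sure first-order behavior of the front \cite{B_semi}. The work closest to ours is her paper \cite{B_reg}, whose multidimensional sequels are listed in \cite{B_fluct}. It proves that $M_t/L_t$ converges in distribution, for an exponentially growing $L_t$, under three hypotheses: a regularly varying right tail of the jump, the $L\log L$ condition, and a single big jump relation for the walk on the scale $L_t$.

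There is a parallel theory in continuous space. For Brownian particles with localized branching, the randomly shifted Gumbel law of the maximum and the mixed Poisson structure of the front go back to Lalley and Sellke \cite{LS}; see also \cite{Bocharov}, \cite{Nishimori} and \cite{HK}. Shiozawa \cite{Shiozawa} treated the maximum for symmetric stable motion and offspring with a finite second moment. Each of these weak limit theorems, on the lattice or in continuous space, concerns a particular class of motions and requires at least the $L\log L$ condition.

We prove one theorem that covers all supercritical CBRWs with finite offspring means, in all dimensions. It approximates the remote particles by a Cox process, and hence gives the law of $M_t$, with no assumption on the jumps. For subexponential jumps we evaluate the intensity of this process. This removes the second and third hypotheses of \cite{B_reg} and gives the fluctuations of $M_t$ for semi-exponential tails. We then prove that the first hypothesis of \cite{B_reg} is necessary, and list all possible limit laws of $M_t$ under affine normalization.

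The proof uses no large deviation estimates. We first establish a strong law of large numbers with a norming of Seneta--Heyde type. The construction of the norming follows the classical approach through Laplace transforms and multiplicative martingales (\cite{Seneta}, \cite{Heyde}, \cite{BK}); ratio theorems and normings of this kind are known for general branching processes (\cite{Nerman}, \cite{Cohn}, \cite{BK}). We give a direct proof of the version we need. We then generate the excursions from the catalysts by thinning Poisson random measures, a standard device for point processes (see, e.g., \cite{BM}), and enclose the remote particles between two Poisson processes. The observation that makes this work for every jump law is that particles which left the catalysts early are always negligible (Lemma~\ref{L:early}).

Section~\ref{s:results} describes the model and states the results. The general theorem is proved in Section~\ref{s:proof1}, and the theorems on the one-dimensional case in Section~\ref{s:proof2}.

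\section{Main Results}\label{s:results}

We use the model of \cite{B_reg}, in any dimension $d\geq1$. Let
$$S(t)=S(0)+\sum_{i=1}^{\Pi(t)}Y_i,\quad t\geq0,$$
where $\Pi$ is a Poisson process of rate $q>0$ and $Y_0,Y_1,\ldots$ are independent copies, independent of $\Pi$, of a random vector $Y$ with values in $\ZZ^d\setminus\{0\}$. We assume that $S$ is irreducible. Let $W=\{w_1,\ldots,w_N\}\subset\ZZ^d$ be the set of catalysts. Outside $W$ a particle moves as $S$. At $w_k$ it waits for an exponential time of rate $\beta_k>0$. Then, with probability $\alpha_k\in[0,1)$, it is replaced by $\xi_k$ particles at $w_k$, and otherwise it makes a jump distributed as $Y$. Particles evolve independently. Put $f_k(s)=\EE s^{\xi_k}$ and $m_k=\EE\xi_k$. Except in Theorem~\ref{T:infinite}, we assume that all $m_k$ are finite. The jump rate at a site $y$ is
$$\kappa(y)=q\ \ \mbox{for}\ y\notin W,\qquad \kappa(w_k)=\kappa_k:=(1-\alpha_k)\beta_k.$$

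The symbol $\PP_x$ refers to the walk, or to the CBRW, started by one particle at $x$. Under $\PP^k$ the walk starts from $w_k+Y_0$. Let $\tau=\inf\{t\geq0:S(t)\in W\}$; expectations involving $S(\tau)$ are taken over $\{\tau<\infty\}$. Consider the irreducible matrix $D(\lambda)$, $\lambda\geq0$, with entries
$$d_{i,j}(\lambda)=\frac{\delta_{i,j}\alpha_i\beta_im_i+\kappa_i\EE^i\left[e^{-\lambda\tau};S(\tau)=w_j\right]}{\lambda+\beta_i}.$$
We assume that the CBRW is \emph{supercritical} in the sense of \cite{B_class}, that is, the Perron root of $D(0)$ exceeds $1$. The \emph{Malthusian parameter} is the number $\nu>0$ for which the Perron root of $D(\nu)$ equals $1$.

Let $N(t)$ be the set of particles at time $t$ and $X_v(t)$ the position of $v\in N(t)$. Write $\mu_t=\sum_{v\in N(t)}\delta_{X_v(t)}$ and $|\mu_t|=\mu_t(\ZZ^d)$. Let $\II$ be the event of \emph{local survival}, meaning that $W$ is occupied at arbitrarily large times. The successive sojourns of particles at the catalysts form a multitype Galton--Watson process with mean matrix $D(0)$, so $\PP_x(\II)>0$ for all $x$.

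Take a positive left Perron vector $(l_1,\ldots,l_N)$ of $D(\nu)$ and set $\pi(w_k)=l_k/(\nu+\beta_k)$. Define
\begin{equation}\label{eta}
\eta_s(B)=\sum_{k=1}^N\pi(w_k)\kappa_k\PP^k\left(S(s)\in B,\ \tau>s\right),\qquad
\pi(y)=\int_0^\infty e^{-\nu s}\eta_s(y)\,ds,\quad y\notin W.
\end{equation}
The measure $\pi$ is finite and charges every site. We scale the Perron vector so that $\pi(\ZZ^d)=1$. For a finite measure $m$, let ${\rm Poi}(m)$ denote the law of the Poisson point process with intensity $m$.

\begin{Thm}\label{T:main}
For every supercritical CBRW on $\ZZ^d$ the following statements hold.

{\rm(i)} There are a positive continuous function $c$, with $c(t+s)/c(t)\to e^{\nu s}$ locally uniformly in $s$, and a random variable $Z$ such that, $\PP_x$-a.s. for every $x$, one has $Z<\infty$, $\{Z>0\}=\II$ and
\begin{equation}\label{SLLN}
\sum_{y\in\ZZ^d}\left|\frac{\mu_t(y)}{c(t)}-Z\pi(y)\right|\to0,\quad t\to\infty.
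\end{equation}
One can take $c(t)=e^{\nu t}$ if
\begin{equation}\label{LlogL}
\EE\,\xi_k\ln^+\xi_k<\infty\quad\mbox{for all $k$ with }\alpha_k>0.
\end{equation}
Otherwise $c(t)=o(e^{\nu t})$.

{\rm(ii)} Define the measure
$$\Lambda_t(B)=c(t)\pi(B\cap W)+\int_0^tc(s)\eta_{t-s}(B)\,ds,\quad B\subset\ZZ^d.$$
For every $x$, every $C>0$ and every event $A\in\sigma(\mu_s,s\geq0)$, as $t\to\infty$,
\begin{equation}\label{Cox}
\sup_{B:\,\Lambda_t(B)\leq C}\ \sup_{\Gamma}\Big|\PP_x\left(A,\ \mu_t|_B\in\Gamma\right)-\EE_x\left[{\rm Poi}(Z\Lambda_t|_B)(\Gamma);A\right]\Big|\to0,
\end{equation}
where $\Gamma$ runs over all sets of finite configurations on $B$.

{\rm(iii)} Put $\Phi_x(\lambda)=\EE_x[e^{-\lambda Z}\,|\,\II]$. For every $x$, as $t\to\infty$,
\begin{equation}\label{void}
\sup_{B\subset\ZZ^d}\big|\PP_x\left(\mu_t(B)=0\,|\,\II\right)-\Phi_x(\Lambda_t(B))\big|\to0.
\end{equation}

{\rm(iv)} If (\ref{LlogL}) holds and $c(t)=e^{\nu t}$, then $\Lambda_t$ can be replaced by $e^{\nu t}\pi$ in (\ref{Cox}) and (\ref{void}).
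\end{Thm}

In the remaining theorems $d=1$. Let $M_t=\max\{X_v(t):v\in N(t)\}$, with $\max\varnothing=-\infty$. Taking $B=(u,\infty)$ in (\ref{void}), we get, for every jump distribution,
\begin{equation}\label{max}
\sup_{u\in\mathbb{R}}\big|\PP_x(M_t\leq u\,|\,\II)-\Phi_x\big(\Lambda_t((u,\infty))\big)\big|\to0.
\end{equation}
Set
$$R(u)=\PP(Y>u),\qquad K=\frac1\nu\sum_y\pi(y)\kappa(y),\qquad\varphi(\lambda;x)=\EE_xe^{-\lambda Z}.$$
In particular, $K=q/\nu$ if all $\kappa_k$ equal $q$. The tail $R$ is called \emph{subexponential} if it is positive and $\PP(Y_1^++Y_2^+>u)\sim2R(u)$ as $u\to\infty$. Regularly varying tails have this property.

\begin{Thm}\label{T:subexp}
If $R$ is subexponential, then, for every $x$,
\begin{equation}\label{subexp}
\sup_{u\in\mathbb{R}}\big|\PP_x(M_t\leq u\,|\,\II)-\Phi_x\big(Kc(t)R(u)\big)\big|\to0,\quad t\to\infty.
\end{equation}
If $R$ is regularly varying with index $-\gamma<0$ and $c(t)R(L_t)\to1$, then
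\begin{equation}\label{regvar}
\PP_x\left(M_t/L_t\leq\lambda^{-1/\gamma}\right)\to\varphi(K\lambda;x),\quad\lambda>0.
\end{equation}
Moreover, in this case $\sum_{v\in N(t)}\delta_{X_v(t)/L_t}$ converges in distribution, in the vague topology on $(0,\infty]$, to the Cox process with intensity $KZ\gamma y^{-\gamma-1}dy$.
\end{Thm}

The next two theorems show that the hypotheses of (\ref{regvar}) cannot be weakened.

\begin{Thm}\label{T:converse}
Fix $x\in\ZZ$. All limits below are in distribution under $\PP_x(\,\cdot\,|\,\II)$.

{\rm(i)} There is a function $L_t>0$ for which $M_t/L_t$ has a non-degenerate limit if and only if $R$ is regularly varying with a negative index.

{\rm(ii)} Any non-degenerate limit of $(M_t-b_t)/a_t$, where $a_t>0$, has, up to an affine change of variable, the distribution function $\Phi_x(y^{-\gamma})$, $y>0$, with some $\gamma>0$, or $\Phi_x(e^{-y})$, $y\in\mathbb{R}$. The first law arises for suitable $a_t,b_t$ if and only if $R$ is regularly varying with index $-\gamma$. Under (\ref{LlogL}), the second one arises if and only if $\pi$ lies in the maximum domain of attraction of the Gumbel law.
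\end{Thm}

\begin{Thm}\label{T:infinite}
Let $R$ be regularly varying with a negative index. Suppose that $\alpha_k>0$ and $m_k=\infty$ for some $k$, and that the population is a.s. finite at all times. Then there are no $x$ and $L_t>0$ for which $M_t^+/L_t$ converges in distribution under $\PP_x$ to a finite random variable that is not a.s. zero.
\end{Thm}

\begin{Rm}
Relation (\ref{regvar}) is the convergence established in \cite{B_reg}. There it is proved under (\ref{LlogL}) and the further assumption that $\PP_0(S(t)\geq yL_t)$ is equivalent to a constant multiple of $t\,\PP(Y\geq yL_t)$ for all $y>0$. This assumption restricts the left tail. For example, if $\PP(Y<-u)\sim1/\ln\ln u$, then a walk that ends above $L_t$ must avoid or compensate all jumps below $-L_t^3$, and $\PP_0(S(t)\geq L_t)=o(R(L_t))$. In Theorem~\ref{T:subexp} the left tail is arbitrary. If (\ref{LlogL}) fails, then $c(t)=o(e^{\nu t})$, so the normalization of \cite{B_reg} is too large.
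\end{Rm}

\begin{Rm}
Formula (\ref{subexp}) also covers slowly varying, lognormal and semi-exponential tails. For instance, let $R(u)\sim Cu^{\rho}\exp(-u^\theta)$ with $0<\theta<1$. Choose $b_t$ with $c(t)R(b_t)\to1$ and put $a_t=b_t^{1-\theta}/\theta$. Then
$$\PP_x(M_t\leq b_t+a_ty\,|\,\II)\to\Phi_x(Ke^{-y}),\quad y\in\mathbb{R}.$$
This describes the fluctuations about the growth of order $t^{1/\theta}$ found in \cite{B_semi}.
\end{Rm}

\begin{Rm}
For a single catalyst, the last exit decomposition shows that $\pi(y)$, $y\neq w_1$, is proportional to $\PP_{w_1}(S(e_\nu)=y)$, where $e_\nu$ is an independent exponential time of rate $\nu$. Hence, under (\ref{LlogL}) and whatever the jump law, $M_t$ behaves on $\II$ as the maximum of a Poisson number of independent copies of $S(e_\nu)$, with mean ${\rm const}\cdot Ze^{\nu t}$.
\end{Rm}

\section{Proof of Theorem~\ref{T:main}}\label{s:proof1}

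\emph{Lemmas~\ref{L:mean}--\ref{L:KS} prove statement} (i). \emph{Lemmas~\ref{L:early} and \ref{L:coupling} lead to the remaining statements.}

\vskip0.1cm
We write $\langle m,g\rangle=\sum_ym(y)g(y)$ and $\|g\|=\sup_y|g(y)|$. Put $V(w_k)=\alpha_k\beta_k(m_k-1)$ and $V=0$ outside $W$. The operator
$$\AAA g(x)=\kappa(x)\EE\left[g(x+Y)-g(x)\right]+V(x)g(x)$$
is bounded on $\ell^\infty(\ZZ^d)$, and $\EE_x\langle\mu_t,g\rangle=e^{t\AAA}g(x)$. Denote the kernel of $e^{t\AAA}$ by $p_t(x,y)$.

\begin{Lm}\label{L:mean}
One has $\pi\AAA=\nu\pi$. There is a bounded positive function $h$ with $\AAA h=\nu h$ and $\langle\pi,h\rangle=1$. For each $y$,
$$\sup_x\left|e^{-\nu t}p_t(x,y)-h(x)\pi(y)\right|\to0,\quad t\to\infty.$$
\end{Lm}
{\sc Proof.} The relation $\pi\AAA=\nu\pi$ means that
$$(\nu+\kappa(y)-V(y))\pi(y)=\sum_z\pi(z)\kappa(z)\PP(z+Y=y).$$
For $y\notin W$ this is the Laplace transform of the forward equation for $\eta_s$. For $y=w_j$, decomposition according to the last jump shows that the right-hand side equals $\sum_i\pi(w_i)\kappa_i\EE^i[e^{-\nu\tau};S(\tau)=w_j]$. The relation is then the $j$th equation for the left Perron vector.

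Let $(h(w_k))_{k=1}^N$ be a positive right Perron vector of $D(\nu)$, and put $h(x)=\EE_x[e^{-\nu\tau}h(S(\tau))]$. This function is bounded and positive. The equality $\AAA h=\nu h$ follows outside $W$ by conditioning on the first jump, and on $W$ from the Perron equations. We scale $h$ so that $\langle\pi,h\rangle=1$.

The kernels $e^{-\nu t}p_t(x,y)h(y)/h(x)$ form an irreducible Markov semigroup with bounded rates and invariant probability $\pi(y)h(y)$. Hence $e^{-\nu t}p_t(x,y)\to h(x)\pi(y)$ for fixed $x,y$, and $e^{-\nu t}p_t(x,y)\leq\|h\|/h(y)$. Finally,
$$p_t(x,y)=\PP_x(S(t)=y,\tau>t)+\EE_x\left[p_{t-\tau}(S(\tau),y);\tau\leq t\right].$$
Compare this with the definition of $h(x)$ and split the expectations at $\tau=t/2$. The supremum in the lemma is then at most
$$\max_k\sup_{r\geq t/2}\left|e^{-\nu r}p_r(w_k,y)-h(w_k)\pi(y)\right|+C_ye^{-\nu t/2},$$
which tends to zero. $\square$

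\vskip0.2cm
Put $H_t=\langle\mu_t,h\rangle$.

\begin{Lm}\label{L:ratio}
Almost surely on $\II$, one has $H_t\to\infty$, $H_{t+s}/H_t\to e^{\nu s}$ locally uniformly in $s\in\mathbb{R}$, and $\sum_y|\mu_t(y)/H_t-\pi(y)|\to0$. Almost surely outside $\II$, the number $|\mu_t|$ is eventually constant.
\end{Lm}
{\sc Proof.} Let $U_k(t)=\int_0^t\mu_s(w_k)\,ds$ and $U=\sum_kU_k$. The number of branchings and jumps made at the catalysts up to time $t$ has compensator $\sum_k\beta_kU_k(t)$. It tends to infinity exactly on $\II$. Hence $\II=\{U(\infty)=\infty\}$ a.s., and the last assertion of the lemma holds. From now on we argue a.s. on $\II$, and constants in $O(\cdot)$ may be random.

For a bounded function $g$ write
\begin{equation}\label{Dynkin}
\langle\mu_t,g\rangle=\langle\mu_0,g\rangle+\int_0^t\langle\mu_s,\AAA g\rangle\,ds+\Delta_t(g)+\Delta'_t(g).
\end{equation}
Here $\Delta_t(g)$ is the compensated sum of the increments caused by jumps of particles. It is a locally square integrable martingale with predictable variation
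\begin{equation}\label{variation}
\int_0^t\sum_x\mu_s(x)\kappa(x)\EE\left(g(x+Y)-g(x)\right)^2ds.
\end{equation}
The other term is
$$\Delta'_t(g)=\sum_kg(w_k)\Big(\sum_{i\leq n_k(t)}(\xi_{k,i}-1)-V(w_k)U_k(t)\Big),$$
where $n_k(t)$ counts the branchings at $w_k$ and the successive offspring numbers $\xi_{k,i}$ are i.i.d. copies of $\xi_k$.

We use the strong law for locally square integrable martingales: a.s., such a martingale converges if its predictable variation stays bounded, and is negligible compared with this variation otherwise (\cite{LiSh}, Ch.~2). It gives $n_k(t)=\alpha_k\beta_kU_k(t)+o(U(t))$. The ordinary strong law for $\xi_{k,i}$ then yields $\Delta'_t(g)=o(U(t))$.

Put $J_t=\int_0^tH_s\,ds$, so that $U(t)=O(J_t)$ and $J_t\to\infty$. Since $\AAA h=\nu h$,
$$\kappa(x)\EE(h(x+Y)-h(x))^2\leq\|h\|\kappa(x)\left(\EE h(x+Y)+h(x)\right)\leq Ch(x).$$
Thus (\ref{variation}) is $O(J_t)$ for $g=h$, and (\ref{Dynkin}) gives $H_t\sim\nu J_t$. This says that $(\ln J_t)'\to\nu$, which proves the first two assertions.

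For $g=1$ we have $\Delta_t(1)=0$, and therefore
\begin{equation}\label{mass}
|\mu_t|=\sum_kV(w_k)U_k(t)+o(U(t))=O(H_t).
\end{equation}
Hence (\ref{variation}) is $O(J_t)$ for every bounded $g$, and $\Delta_t(g)+\Delta_t'(g)=o(H_t)$. We apply this to the countably many functions $g=\AAA^j{\bf 1}_y$. For each of them and each fixed $s>0$, uniformly in $r\in[0,s]$,
$$\langle\mu_{t+r},g\rangle=\langle\mu_t,g\rangle+\int_0^r\langle\mu_{t+r'},\AAA g\rangle\,dr'+o(H_t).$$
Iterating $n$ times, we obtain
$$\Big|\mu_{t+s}(y)-\sum_{j<n}\frac{s^j}{j!}\langle\mu_t,\AAA^j{\bf 1}_y\rangle\Big|\leq\frac{(s\|\AAA\|)^n}{n!}\sup_{0\leq r\leq s}|\mu_{t+r}|+o(H_t).$$
By (\ref{mass}), and since $n$ is arbitrary, $\mu_{t+s}(y)=\langle\mu_t,p_s(\cdot,y)\rangle+o(H_t)$. Divide by $H_{t+s}\sim e^{\nu s}H_t$ to get
$$\limsup_{t\to\infty}\Big|\frac{\mu_t(y)}{H_t}-\pi(y)\Big|\leq\left\|e^{-\nu s}p_s(\cdot,y)-\pi(y)h\right\|\,\limsup_{t\to\infty}\frac{|\mu_t|}{H_t}.$$
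Letting $s\to\infty$ and using Lemma~\ref{L:mean}, we find that $\mu_t(y)/H_t\to\pi(y)$. Consequently $U_k(t)/H_t\to\pi(w_k)/\nu$, and (\ref{mass}) gives $|\mu_t|/H_t\to\langle\pi,V\rangle/\nu=\langle\pi,\AAA1\rangle/\nu=1$. Scheff\'e's lemma completes the proof. $\square$

\begin{Lm}\label{L:norming}
There are a positive continuous function $c$, with $c(t+s)/c(t)\to e^{\nu s}$ locally uniformly, and an a.s. finite $Z$ such that $\{Z>0\}=\II$ a.s. and (\ref{SLLN}) holds.
\end{Lm}
{\sc Proof.} Fix $a$ with $\PP_{w_1}(\II^c)<a<1$. Since $\{H_n=0\}\subset\II^c$, there is $\theta_n>0$ with $\EE_{w_1}e^{-\theta_nH_n}=a$. As $H_n\to\infty$ on $\II$, we have $\theta_n\to0$. Choose a subsequence along which $\theta_nH_n$ converges in distribution in $[0,\infty]$ under every $\PP_x$. Let $\phi(\lambda;x)$, $\lambda>0$, be the Laplace transform of the limit.

Outside $\II$ the process $H_t$ is bounded, so $\phi(\lambda;x)\geq\PP_x(\II^c)$. By Lemma~\ref{L:ratio}, for each real $s$ we have $\EE_xe^{-\lambda\theta_nH_{n+s}}\to\phi(\lambda e^{\nu s};x)$ along the subsequence. Applying the Markov property at a time $s\geq0$ and at the time $\tau$, we get
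\begin{eqnarray}
\phi(\lambda e^{\nu s};x)&=&\EE_x\prod_{v\in N(s)}\phi(\lambda;X_v(s)),\label{fe1}\\
\phi(\lambda;x)&=&\EE_x\left[\phi(\lambda e^{-\nu\tau};S(\tau))\right]+\PP_x(\tau=\infty).\label{fe2}
\end{eqnarray}

Let $g$ be either $\phi(0+;\cdot)$ or $\phi(\infty;\cdot)$. By (\ref{fe1}), $\prod_{v\in N(t)}g(X_v(t))$ is a bounded martingale. If $g(y)<1$ for some $y$, this martingale tends to zero on $\II$, where $\mu_t(y)\to\infty$. Then $g(x)\leq\PP_x(\II^c)$ for all $x$. Since $\PP_{w_1}(\II^c)<\phi(1;w_1)=a<1$, it follows that
\begin{equation}\label{ends}
\phi(0+;x)=1,\qquad\phi(\infty;x)=\PP_x(\II^c),\qquad x\in\ZZ^d.
\end{equation}
In particular, $0<\phi(\lambda;x)<1$.

Define $g_t(x)=-\ln\phi(e^{-\nu t};x)$ and $c(t)=1/\langle\pi,g_t\rangle$ for $t\in\mathbb{R}$. By (\ref{fe2}) and monotonicity in $\lambda$, the function $g_t$ attains its supremum on $W$. Hence $\|g_t\|\to0$ as $t\to\infty$, and $\|g_t\|\leq C/c(t)$. The function $c$ is continuous and tends to infinity.

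For real $s$, relation (\ref{fe1}) shows that $\exp(-\langle\mu_t,g_{t-s}\rangle)$, $t\geq0$, is a bounded martingale with mean $\phi(e^{\nu s};x)$. So $\langle\mu_t,g_{t-s}\rangle$ converges a.s. to some $Z^{(s)}\in[0,\infty]$, which vanishes outside $\II$. On $\II$, Lemma~\ref{L:ratio} gives
$$\langle\mu_t,g_{t-s}\rangle\sim\frac{H_t}{c(t-s)}\sim e^{\nu s}\frac{H_{t-s}}{c(t-s)}.$$
Thus $H_t/c(t)\to Z:=Z^{(0)}$ and $Z^{(s)}=e^{\nu s}Z$ a.s. Therefore $\phi(\lambda;x)=\EE_xe^{-\lambda Z}$. By (\ref{ends}), $Z<\infty$ and $\{Z>0\}=\II$ a.s. Now (\ref{SLLN}) and the asymptotics of $c(t+s)/c(t)$ follow from Lemma~\ref{L:ratio}. $\square$

\begin{Lm}\label{L:KS}
The function $c(t)e^{-\nu t}$ has a finite limit, which is positive if and only if (\ref{LlogL}) holds.
\end{Lm}
{\sc Proof.} Let $\psi_t(x)=1-\phi(e^{-\nu t};x)$ and $\chi(t)=\langle\pi,\psi_t\rangle$, so that $\chi(t)\sim1/c(t)$. The function $r_k(v)=m_k-(1-f_k(1-v))/v$ is non-negative and non-decreasing on $(0,1]$. By (\ref{fe1}) and the backward Kolmogorov equation,
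$$-\partial_t\psi_t=\AAA\psi_t-\sum_k\alpha_k\beta_k\psi_t(w_k)\,r_k(\psi_t(w_k))\,{\bf 1}_{w_k}.$$
Integration with respect to $\pi$ gives
\begin{equation}\label{logder}
\frac{d}{dt}\ln\left(e^{\nu t}\chi(t)\right)=\sum_k\alpha_k\beta_k\pi(w_k)\frac{\psi_t(w_k)}{\chi(t)}\,r_k(\psi_t(w_k))\geq0.
\end{equation}
So $e^{\nu t}\chi(t)$ is non-decreasing, and the limit in the lemma exists and is finite.

Clearly $\psi_t(w_k)\leq\chi(t)/\pi(w_k)$. With $\delta=\min_{j,k}\PP_{w_k}(\mu_1(w_j)\geq1)>0$, relations (\ref{fe1}), (\ref{fe2}) and (\ref{logder}) yield
$$\psi_t(w_k)\geq\delta\max_j\psi_{t+1}(w_j)\geq\delta\chi(t+1)\geq\delta e^{-\nu}\chi(t).$$
Thus the ratios in (\ref{logder}) are bounded away from $0$ and $\infty$. Since $\ln c(t)\sim\nu t$, we also have $e^{-2\nu t}\leq\psi_t(w_k)\leq e^{-\nu t/2}$ for large $t$. Hence $e^{\nu t}\chi(t)$ is bounded if and only if $\int_0^1r_k(v)v^{-1}dv<\infty$ whenever $\alpha_k>0$. This is equivalent to (\ref{LlogL}). Indeed, $vr_k(v)=\EE[(1-v)^{\xi_k}-1+\xi_kv]$, and $(1-v)^n-1+nv$ is comparable to $\min(nv,n^2v^2)$ uniformly in $n\geq2$ and $v\in(0,1]$. $\square$

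\vskip0.2cm
Statement (i) follows, after multiplying $Z$ by a constant in the case (\ref{LlogL}). From now on $c$ is any function with the properties in (i).

\begin{Lm}\label{L:early}
Fix $T>0$ and $s\geq0$. As $t\to\infty$, uniformly in $B\subset\ZZ^d$,
\begin{eqnarray}
\sup_{|r|\leq T}\eta_{t-r}(B)&=&o\left(1+\Lambda_t(B)\right),\label{early}\\
\Lambda_{t+s}(B)-e^{\nu s}\Lambda_t(B)&=&o\left(1+\Lambda_t(B)\right).\label{shift}
\end{eqnarray}
If $c(t)=e^{\nu t}$, then also
\begin{equation}\label{stationary}
0\leq e^{\nu t}\pi(B)-\Lambda_t(B)=o\left(1+\Lambda_t(B)\right).
\end{equation}
\end{Lm}
{\sc Proof.} Conditioning on the number of jumps, we can write
$$\eta_t(B)=\sum_{n\geq0}\PP(\Pi(t)=n)\,\eta^{(n)}(B),\qquad0\leq\eta^{(n)}(B)\leq\sum_k\pi(w_k)\kappa_k,$$
where $\eta^{(n)}$ does not depend on $t$. Fix $T'\geq T$. The total variation distance between the Poisson laws with means $q(t-r)$ and $q(t-r')$ tends to zero uniformly in $|r|,|r'|\leq T'$. Hence $\eta_{t-r}(B)-\eta_{t-r'}(B)\to0$ uniformly in such $r,r'$ and in $B$. Therefore, for $|r|\leq T$,
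$$\Lambda_t(B)\geq\int_0^{T'}c(r')\eta_{t-r'}(B)\,dr'\geq\left(\eta_{t-r}(B)-o(1)\right)\int_0^{T'}c(r')\,dr'.$$
The last integral can be made arbitrarily large, which proves (\ref{early}).

Next,
$$\Lambda_{t+s}(B)=c(t+s)\pi(B\cap W)+\int_{-s}^tc(r+s)\eta_{t-r}(B)\,dr.$$
By (\ref{early}), the range $r\leq T$ is negligible both here and in $\Lambda_t(B)$. For $r>T$ the ratio $c(r+s)/c(r)$ is arbitrarily close to $e^{\nu s}$ if $T$ is large. This gives (\ref{shift}). If $c(t)=e^{\nu t}$, the difference in (\ref{stationary}) equals $\int_0^\infty e^{-\nu r}\eta_{t+r}(B)\,dr$. The part $r\leq T$ is negligible by (\ref{early}), and the rest is at most $Ce^{-\nu T}$. $\square$

\vskip0.2cm
Put $\Lambda_{T,t}(B)=\int_T^tc(s)\eta_{t-s}(B)\,ds$. By (\ref{early}), for fixed $T$ and uniformly in $B\subset\ZZ^d\setminus W$,
\begin{equation}\label{cut}
0\leq\Lambda_t(B)-\Lambda_{T,t}(B)=o\left(1+\Lambda_t(B)\right).
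\end{equation}

\begin{Lm}\label{L:coupling}
Fix $x$ and $\varepsilon>0$. For all large $T$, the process $\mu$ can be realized together with a $\sigma$-algebra $\mathcal{G}_T\supset\sigma(\mu_s,s\leq T)$, point processes $\Xi_t^z$, $z\geq0$, $t>T$, and a decomposition $\mu_t=\mu_t^{old}+\mu_t^{new}$ on $\ZZ^d\setminus W$, with the following properties.

{\rm(a)} The family $(\Xi_t^z)$ is independent of $\mathcal{G}_T$, $\Xi_t^0=0$, and for $z\leq z'$ the difference $\Xi_t^{z'}-\Xi_t^z$ is a Poisson process with intensity $(z'-z)\Lambda_{T,t}$.

{\rm(b)} $\EE_x\mu_t^{old}(B)=o(1+\Lambda_t(B))$ uniformly in $B\subset\ZZ^d\setminus W$.

{\rm(c)} Let $\zeta=|\mu_T|/c(T)$. On an event $E$ of probability at least $1-\varepsilon$, one has $|\zeta-Z|\leq\varepsilon$ and
$$\Xi_t^{(\zeta-\varepsilon)^+}\leq\mu_t^{new}\leq\Xi_t^{\zeta+\varepsilon}\quad\mbox{for all }t>T.$$
\end{Lm}
{\sc Proof.} For each $k$ take two Poisson random measures, all of them independent. The first has atoms $(s,a,\omega)$, where $s,a>0$ and $\omega$ is a path of the walk, and intensity $\kappa_k\,ds\,da\,\PP^k(d\omega)$. The second has atoms $(s,a,n)$ and intensity $\alpha_k\beta_k\,ds\,da\,\PP(\xi_k\in dn)$. Call an atom \emph{active} if $a\leq\mu_{s-}(w_k)$. An active atom of the first kind makes a particle leave $w_k$ at time $s$ and follow $\omega$ until it is back in $W$ at time $s+\tau(\omega)\leq\infty$. An active atom of the second kind replaces one particle at $w_k$ by $n$ particles. If $x\notin W$, the initial particle follows an independent path until it hits $W$. The resulting process $\mu$ has the law of the CBRW started at $x$.

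Let $\mathcal{G}_T$ be generated by the initial path and the atoms with $s\leq T$, including their entire paths. A particle outside $W$ at time $t$ is \emph{new} if its current excursion began after time $T$, and \emph{old} otherwise. Let $\Xi_t^z$ consist of the points $\omega(t-s)$, taken over all $k$ and all atoms of the first kind such that
$$T<s\leq t,\qquad\tau(\omega)>t-s,\qquad a\leq z\,\pi(w_k)c(s).$$
Property (a) is immediate from (\ref{eta}).

By the compensation formula,
$$\EE_x\mu_t^{old}(B)=\PP_x(S(t)\in B,\tau>t)+\sum_k\int_0^T\EE_x\mu_s(w_k)\,\kappa_k\PP^k(S(t-s)\in B,\tau>t-s)\,ds.$$
The sum is at most $C_T\sup_{0\leq s\leq T}\eta_{t-s}(B)$. The first term vanishes if $x\in W$. If $x\notin W$, then $\eta_1(x)>0$ by irreducibility, and this term is at most $\eta_{t+1}(B)/\eta_1(x)$ by the Markov property. Hence (b) follows from (\ref{early}).

Finally, let $E$ be the event that $|\zeta-Z|\leq\varepsilon$ and
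$$\Big|\frac{\mu_s(w_k)}{\pi(w_k)c(s)}-\zeta\Big|\leq\varepsilon\quad\mbox{for all }s\geq T\mbox{ and all }k.$$
By (\ref{SLLN}), $\PP_x(E)\to1$ as $T\to\infty$. On $E$, an atom with $s>T$ is active if $a\leq(\zeta-\varepsilon)\pi(w_k)c(s)$, and is not active if $a>(\zeta+\varepsilon)\pi(w_k)c(s)$. This proves (c). $\square$

\vskip0.2cm
\noindent\emph{Proof of Theorem~\ref{T:main}, statements} (ii)--(iv). Fix $\varepsilon>0$. Take $T$ so large that Lemma~\ref{L:coupling} applies and $\PP_x(A\triangle A_T)\leq\varepsilon$ for some $A_T\in\sigma(\mu_s,s\leq T)$. For large $t$, the inequality $\Lambda_t(B)\leq C$ forces $B\cap W=\varnothing$. Uniformly in such $B$, Lemma~\ref{L:coupling} gives
\begin{eqnarray*}
\PP_x\big(\mu_t|_B\neq\Xi_t^\zeta|_B\big)&\leq&\PP_x(E^c)+\EE_x\mu_t^{old}(B)+\EE_x\big[\Xi_t^{\zeta+\varepsilon}(B)-\Xi_t^{(\zeta-\varepsilon)^+}(B)\big]\\
&\leq&\varepsilon+2\varepsilon C+o(1).
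\end{eqnarray*}
Since $A_T$ and $\zeta$ are $\mathcal{G}_T$-measurable,
$$\PP_x\big(A_T,\ \Xi_t^\zeta|_B\in\Gamma\big)=\EE_x\left[{\rm Poi}(\zeta\Lambda_{T,t}|_B)(\Gamma);A_T\right].$$
For finite measures $m,m'$ one has $|{\rm Poi}(m)(\Gamma)-{\rm Poi}(m')(\Gamma)|\leq\sum_y|m(y)-m'(y)|$. On $E$, for $m=\zeta\Lambda_{T,t}|_B$ and $m'=Z\Lambda_t|_B$, this sum is at most $\varepsilon C+Z\cdot o(1)$ by (\ref{cut}). By bounded convergence, the upper limit of the left-hand side of (\ref{Cox}) is at most $(4+3C)\varepsilon$. This proves (ii).

We turn to (iii). For the sets with $\Lambda_t(B)\leq C$, relation (\ref{void}) follows from (ii) with $A=\II$. Since $\Phi_x(C)\to0$ as $C\to\infty$, it remains to check that
\begin{equation}\label{large}
\lim_{C\to\infty}\limsup_{t\to\infty}\sup_{B:\,\Lambda_t(B)>C}\PP_x(\mu_t(B)=0,\ \II)=0.
\end{equation}
The sets that meet $W$ cause no difficulty, because $\min_k\mu_t(w_k)\to\infty$ on $\II$. For the other sets, (\ref{cut}) gives $\Lambda_{T,t}(B)\geq C/2$ when $t$ is large. On $E\cap\{Z>3\varepsilon\}$ we have $\zeta-\varepsilon>\varepsilon$, and so $\mu_t\geq\Xi_t^\varepsilon$. Therefore
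$$\PP_x(\mu_t(B)=0,\ \II)\leq\varepsilon+\PP_x(0<Z\leq3\varepsilon)+e^{-\varepsilon C/2}.$$
Letting $C\to\infty$ and then $\varepsilon\to0$ yields (\ref{large}).

Statement (iv) follows from (\ref{stationary}), the above bound for Poisson laws, and the continuity of $\Phi_x$ on $[0,\infty]$. $\square$

\section{Proofs of Theorems~\ref{T:subexp}, \ref{T:converse} and \ref{T:infinite}}\label{s:proof2}

Now $d=1$, and we abbreviate $\Lambda_t((u,\infty))$ to $\Lambda_t(u,\infty)$. Put $w^*=\max_k|w_k|$ and $S_j^k=w_k+Y_0+\ldots+Y_j$. Define
$$P_m^k(u)=\PP\left(S_m^k>u;\ S_0^k,\ldots,S_m^k\notin W\right),\qquad\sigma_m^k=\sum_{j=0}^m\PP\left(S_0^k,\ldots,S_{j-1}^k\notin W\right),$$
where the term with $j=0$ equals $1$. For $u>w^*$,
\begin{equation}\label{expansion}
\frac{\Lambda_t(u,\infty)}{c(t)}=\sum_k\pi(w_k)\kappa_k\int_0^t\frac{c(t-s)}{c(t)}\sum_{m\geq0}\PP(\Pi(s)=m)P_m^k(u)\,ds.
\end{equation}
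By Theorem~\ref{T:main}(i),
\begin{equation}\label{cbound}
\frac{c(t-s)}{c(t)}\to e^{-\nu s}\ \ \mbox{as }t\to\infty,\qquad\frac{c(t-s)}{c(t)}\leq Ce^{-\nu s/2}\ \ \mbox{for }0\leq s\leq t.
\end{equation}
Furthermore, $\sum_m\PP(\Pi(s)=m)\sigma_m^k=1+\EE^k\Pi(s\wedge\tau)=1+q\int_0^s\PP^k(\tau>r)\,dr$. Together with (\ref{eta}), this gives
\begin{equation}\label{Kidentity}
\sum_k\pi(w_k)\kappa_k\int_0^\infty e^{-\nu s}\sum_{m\geq0}\PP(\Pi(s)=m)\sigma_m^k\,ds=\frac1\nu\Big(\sum_k\pi(w_k)\kappa_k+q\,\pi(\ZZ\setminus W)\Big)=K.
\end{equation}

\begin{Lm}\label{L:subexp}
If $R$ is subexponential, then $\Lambda_t(u,\infty)\sim Kc(t)R(u)$ as $t$ and $u$ tend to infinity in any manner.
\end{Lm}
{\sc Proof.} We use three standard properties of subexponential tails (\cite{FKZ}, Ch.~3). As $u\to\infty$, one has $R(u+1)\sim R(u)$ and $\PP(Y_0+\ldots+Y_m>u)\sim(m+1)R(u)$. For each $\varepsilon>0$, Kesten's bound $\PP(Y_0+\ldots+Y_m>u)\leq C_\varepsilon(1+\varepsilon)^mR(u)$ holds for all $m,u\geq0$.

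Fix $k$, $m$ and $a>0$. For $0\leq j\leq m$, consider the events
$$E_j=\{Y_j>u+w^*+ma,\ \ |Y_i|\leq a\mbox{ for all }i\leq m,\ i\neq j\}.$$
For large $u$ they are disjoint, and on $E_j$ all of $S_j^k,\ldots,S_m^k$ exceed $u$ and so avoid $W$. Since $\PP(E_j)\sim\PP(|Y|\leq a)^mR(u)$, the part of $\{S_m^k>u\}$ outside $\bigcup_jE_j$ has probability $(m+1)(1-\PP(|Y|\leq a)^m+o(1))R(u)$. Also,
$$\frac{\PP(E_j;\ S_0^k,\ldots,S_m^k\notin W)}{R(u)}\to\PP\left(S_0^k,\ldots,S_{j-1}^k\notin W;\ |Y_i|\leq a\mbox{ for all }i\leq m,\ i\neq j\right).$$
Letting $a\to\infty$, we obtain $P_m^k(u)/R(u)\to\sigma_m^k$.

Divide (\ref{expansion}) by $R(u)$. By Kesten's bound with $\varepsilon=\nu/(4q)$ and by (\ref{cbound}), the terms are dominated by $Ce^{-\nu s/2}\PP(\Pi(s)=m)(1+\varepsilon)^m$. The sum of these bounds over $m$ equals $Ce^{-\nu s/4}$. Dominated convergence and (\ref{Kidentity}) complete the proof. $\square$

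\vskip0.2cm
\noindent\emph{Proof of Theorem~\ref{T:subexp}.} Given $\varepsilon\in(0,1)$, Lemma~\ref{L:subexp} provides $u_0$ such that the ratio of $\Lambda_t(u,\infty)$ to $Kc(t)R(u)$ lies in $[1-\varepsilon,1+\varepsilon]$ for all $u\geq u_0$ and all large $t$. For $u<u_0$ both quantities tend to infinity uniformly, by monotonicity in $u$. Since $\sup_\lambda|\Phi_x((1\pm\varepsilon)\lambda)-\Phi_x(\lambda)|\to0$ as $\varepsilon\to0$, relation (\ref{subexp}) follows from (\ref{max}).

In the regularly varying case, Lemma~\ref{L:subexp} gives $\Lambda_t(yL_t,\infty)\to Ky^{-\gamma}$ for all $y>0$. Apply (\ref{Cox}) with $B=(yL_t,\infty)$ and $A$ the sure event. This gives (\ref{regvar}) and the convergence of the point processes on each interval $(y,\infty]$. $\square$

\vskip0.2cm
The next lemma is a converse of Lemma~\ref{L:subexp}. In it $n$ runs over the positive integers.

\begin{Lm}\label{L:converse}
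Let $\gamma>0$, $L_n>0$ and $L_{n+1}/L_n\to e^{\nu/\gamma}$. If $\Lambda_n(yL_n,\infty)\to y^{-\gamma}$ for all $y>0$, then $R$ is regularly varying with index $-\gamma$.
\end{Lm}
{\sc Proof.} Keeping only $k=1$, $m=0$ and $s\leq1$ in (\ref{expansion}), we see that $\Lambda_n(u,\infty)\geq\delta c(n)R(u+w^*)$ for $u>w^*$ and some $\delta>0$. Taking $u=L_n/2$ shows that $c(n)R(L_n)$ is bounded. Hence there are $n_0$, $\theta>1$, $p>0$ and $C$ such that
$$L_{j+1}\geq\theta L_j,\qquad c(j+1)\leq\theta^pc(j),\qquad c(j)R(L_j)\leq C,\qquad j\geq n_0.$$
It follows that
\begin{equation}\label{Potter}
c(n)R(u)\leq C'(1+L_n/u)^p,\quad n\geq n_0,\ u>0.
\end{equation}
Indeed, this is clear for $u\geq L_n$. If $L_j\leq u<L_{j+1}$ with $n_0\leq j<n$, then $c(n)R(u)\leq C\theta^{p(n-j)}\leq C\theta^p(L_n/u)^p$. If $u<L_{n_0}$, then $c(n)\leq c(n_0)(L_n/u)^p$.

Fix $y>0$, $\varepsilon\in(0,1)$, $k$ and $m$. Let $u=yL_n$, with $n$ large, and $\varepsilon'=\varepsilon/(2m+2)$. If $S_m^k>u$, then either two of $Y_0,\ldots,Y_m$ exceed $\varepsilon'u$, or some $Y_j$ exceeds $(1-\varepsilon)u$. The event $\{S_0^k,\ldots,S_{j-1}^k\notin W\}$ is independent of $Y_j$. Therefore
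$$P_m^k(u)\leq\sigma_m^kR((1-\varepsilon)u)+(m+1)^2R(\varepsilon'u)^2.$$
For a lower bound, use the disjoint events on which $Y_j>(1+\varepsilon)u$, $|Y_i|\leq\varepsilon'u$ for $i\neq j$, and $S_0^k,\ldots,S_{j-1}^k\notin W$. They give
$$P_m^k(u)\geq(\sigma_m^k-o(1))R((1+\varepsilon)u).$$
By (\ref{Potter}), the error terms in both inequalities are $o(1/c(n))$. Moreover, for all $m$ simultaneously, as soon as $u\geq2w^*$,
$$c(n)P_m^k(u)\leq(m+1)c(n)R\Big(\frac{u}{2m+2}\Big)\leq C_y(m+1)^{p+1}.$$
In view of (\ref{cbound}), we may apply dominated convergence to the error terms in (\ref{expansion}). With (\ref{Kidentity}) this yields
$$Kc(n)R((1+\varepsilon)yL_n)-o(1)\leq\Lambda_n(yL_n,\infty)\leq Kc(n)R((1-\varepsilon)yL_n)+o(1).$$
Since $y$ and $\varepsilon$ are arbitrary, $Kc(n)R(yL_n)\to y^{-\gamma}$ for all $y>0$. By monotonicity this convergence is locally uniform in $y$. Every large $u$ can be written as $yL_n$ with $y\in[1,2e^{\nu/\gamma}]$. Hence $R(zu)/R(u)\to z^{-\gamma}$ for each $z>0$. $\square$

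\vskip0.2cm
\noindent\emph{Proof of Theorem~\ref{T:converse}.} Regular variation is sufficient in (i) and (ii) by (\ref{subexp}). Suppose now that $(M_t-b_t)/a_t$ has a non-degenerate limit.

Define distribution functions by $G_t(u)=\exp(-\Lambda_t(u,\infty))$ for $u\geq0$ and $G_t(u)=0$ for $u<0$. Note that $G_t(0)\to0$, since $M_t\to\infty$ on $\II$. The map $v\mapsto\Phi_x(-\ln v)$ is an increasing homeomorphism of $[0,1]$. So, by (\ref{max}), $G_t(b_t+a_ty)$ converges weakly to a non-degenerate distribution function $G(y)$, and the limit law of $(M_t-b_t)/a_t$ is $\Phi_x(-\ln G)$. By (\ref{shift}), for every $s\geq0$,
$$G_{t+s}(b_t+a_ty)\to G(y)^{e^{\nu s}}\quad\mbox{weakly}.$$
The convergence of types theorem (\cite{Resnick}, Ch.~0) gives
$$\frac{a_{t+s}}{a_t}\to a(s)>0,\qquad\frac{b_{t+s}-b_t}{a_t}\to b(s),\qquad G(a(s)y+b(s))^{e^{\nu s}}=G(y).$$
Thus $G$ is max-stable. Hence it is of Fr\'echet, Gumbel or Weibull type (\cite{Resnick}, Ch.~0), with $a(s)$ equal to $e^{\nu s/\gamma}$, $1$ or $e^{-\nu s/\gamma}$, respectively, for some $\gamma>0$. In particular, the limit law is continuous. As $M_t$ is integer-valued, this forces $a_t\to\infty$, which excludes the Weibull type. We have obtained the two laws listed in (ii).

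In the Fr\'echet case we may change $a_t$ and $b_t$ so that $G(y)=\exp(-y^{-\gamma})$, $y>0$. Then $a_{n+1}/a_n\to e^{\nu/\gamma}>1$ and $b_{n+1}-b_n=o(a_n)$, whence $b_n=o(a_n)$. Therefore $\Lambda_n(ya_n,\infty)\to y^{-\gamma}$ for $y>0$. By Lemma~\ref{L:converse}, $R$ is regularly varying with index $-\gamma$.

If $b_t\equiv0$, then $b(s)=0$. In the Gumbel case we would get $G^{e^{\nu s}}=G$, which is impossible. So only the Fr\'echet case can occur, and (i) is proved.

Finally, let (\ref{LlogL}) hold. By Theorem~\ref{T:main}(iv), the limit is $\Phi_x(e^{-y})$ exactly when $e^{\nu t}\pi((b_t+a_ty,\infty))\to e^{-y}$ for all $y$. Such $a_t,b_t$ exist if and only if $\pi$ belongs to the Gumbel domain of attraction. $\square$

\vskip0.2cm
\noindent\emph{Proof of Theorem~\ref{T:infinite}.} Suppose that such $x$ and $L_t$ exist. We first show that $L_{n+1}/L_n$ is bounded. If not, it tends to infinity along a subsequence, to which we restrict $n$. Put $u_n=\sqrt{L_nL_{n+1}}$. By tightness, $\PP_x(M_n>u_n)\to0$. Since
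$$\PP_x(M_n>u_n)\geq\PP_x(\mu_1(y)\geq1)\,\PP_y(M_{n-1}>u_n),$$
we get $\PP_y(M_{n-1}>u_n)\to0$ for every $y$. The set $N(2)$ is finite, so
$$\PP_x(M_{n+1}\leq u_n)=\EE_x\prod_{v\in N(2)}\PP_{X_v(2)}(M_{n-1}\leq u_n)\to1.$$
Thus $M_{n+1}^+/L_{n+1}\to0$ in probability along the subsequence, a contradiction. Hence $L_n\leq e^{Cn}$ for some $C$ and all $n\geq1$.

Now replace each $\xi_j$ by $\xi_j\wedge r$. This defines a CBRW with finite means, which can be realized as a part of the original population. Its matrix satisfies $d_{k,k}(\lambda)\geq\alpha_k\beta_k\EE(\xi_k\wedge r)/(\lambda+\beta_k)$. So, for large $r$, it is supercritical with Malthusian parameter $\nu'>C\gamma$, where $-\gamma$ is the index of $R$. Its normalization $L'_t$ from Theorem~\ref{T:subexp} satisfies $\ln L'_t\sim\nu't/\gamma$, and hence $L_n'/L_n\to\infty$. By (\ref{regvar}), $\liminf_n\PP_x(M_n>L_n')>0$. This contradicts the tightness of $M_n^+/L_n$. $\square$

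\end{document}
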